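# Moment criteria and singular terms for the perturbed Bowen equation on countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved that the solution of a perturbed Bowen equation on a finitely irreducible countable Markov shift has an expansion of order $n$, provided the perturbation obeys pointwise power bounds and the unperturbed solution exceeds a threshold $p(n)$. We replace these hypotheses by weaker moment conditions. Beyond the threshold we identify the non-polynomial part of the solution with one explicit integral, up to a power-saving error. For nonnegative linear perturbations we give a necessary and sufficient condition for an expansion of each order. Finally, we extend Tanaka's expansion to all irreducible countable Markov shifts.

## 1. Setting and known results

Let $(X,\sigma)$ be an irreducible one-sided Markov shift on a countable alphabet $E$, with metrics $d_\theta(x,y)=\theta^{\min\{j:x_j\ne y_j\}}$, $0<\theta<1$. On the cylinder $[e]$ we use the Banach algebra norms
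$$|f|_e=\sup_{[e]}|f|,\qquad \|f\|_e=|f|_e+\operatorname{Lip}_{d_\theta}(f|_{[e]}).$$
A function is *weakly Hölder* if, for some $\theta$, its Lipschitz constants on the cylinders $[e]$ are uniformly bounded. For $W\ge0$ put
$$Z_m(W)=\sum_{|v|=m}\sup_{[v]}\prod_{j<m}W\circ\sigma^j,\qquad P(\log W)=\limsup_{m\to\infty}\frac1m\log Z_m(W).$$

**Standing assumptions.** The functions $g\neq0$ and $\psi>0$ are real, and $\log|g|$ and $\log\psi$ are weakly Hölder. We fix $s_0>0$ such that $p_0=P(s_0\log|g|+\log\psi)$ is finite. For some $n\ge1$ and all small $\epsilon>0$,
$$g_\epsilon=g\Big(1+\sum_{k=1}^na_k\epsilon^k+\tilde a_\epsilon\epsilon^n\Big),\qquad 
\psi_\epsilon=\psi\Big(1+\sum_{k=1}^nb_k\epsilon^k+\tilde b_\epsilon\epsilon^n\Big)\ge 0 .$$
All these functions are real, $|g|,|g_\epsilon|\le r<1$, and $|\tilde a_\epsilon|_e,|\tilde b_\epsilon|_e\to0$ for each $e$.

We study the solution $s=s(\epsilon)$ of the *Bowen equation*
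$$P(s\log|g_\epsilon|+\log\psi_\epsilon)=p_0. \tag{1}$$
An *expansion of order $m$* is a representation as a polynomial in $\epsilon$ plus $o(\epsilon^m)$.

After division by $g$ and $\psi$, the hypotheses (g.1)–(g.5) and ($\psi$.1)–($\psi$.4) of [T1] give, for $x\in[e]$,
$$\|a_k\|_e\le C|g(x)|^{t_k-1},\quad |\tilde a_\epsilon(x)|\le\omega(\epsilon)|g(x)|^{\tilde t-1},\quad \|b_k\|_e\le C,\quad|\tilde b_\epsilon|\le\omega(\epsilon). \tag{T}$$
Here $t_k,\tilde t\in(0,1]$ and $\omega(\epsilon)\to0$. The regularity of $\log\psi$ is implicit in [T1], where the Ruelle–Perron–Frobenius theorem is applied to $s\log|g|+\log\psi$. Put
$$t=\min(t_1,\dots,t_n,\tilde t),\qquad \kappa=\max\Big(\max_k\frac{1-t_k}k,\frac{1-\tilde t}n\Big),$$
and let $\underline p=\inf\{p\ge0:P(p\log|g|+\log\psi)<\infty\}$.

**Theorem (Tanaka [T1, Theorem 1.1]).** *If $X$ is finitely irreducible, (T) holds, and*
$$s_0>p(n):=\max(\underline p/t,\ \underline p+n\kappa),$$
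*then $s(\epsilon)$ has an expansion of order $n$.*

Tanaka expresses the remainder through the perturbed eigenmeasure and $s(\epsilon)$ itself. He gives a sufficient condition for order $n+1$ to fail when $s_0\notin\{1,\dots,n\}$ [T1, Proposition 1.3]. In one example he finds the size of the remainder up to bounded factors [T1, §2.4].

The sequels [T2, T4] treat Gibbs measures and nonconformal systems, and [T3] proves a spectral gap for summable potentials on irreducible shifts. I know of no earlier weakening of the condition $s_0>p(n)$. The dimension expansions of [DFSU] concern a different class of perturbations, such as changes of the digit set of continued fractions.

## 2. New results

In Theorems A and B, $X$ is finitely irreducible, $\mu$ is the invariant Gibbs measure of $s_0\log|g|+\log\psi$, and $\chi=-\int\log|g|\,d\mu$. We write $f\in L^y$ if $\int|f|^yd\mu<\infty$; for $y=0$ this is no condition.

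Define functions of the first letter by $A_k(e)=\|a_k\|_e$ for $k<n$ and
$$A_n(e)=\|a_n\|_e+\sup_\epsilon|\tilde a_\epsilon|_e .$$
Define $B_k$ in the same way from $b_k$ and $\tilde b_\epsilon$. Put $A=1+\sum_{k=1}^nA_k$ and $B=1+\sum_{k=1}^nB_k$. Our hypotheses are:

* **(H)** For some $\eta>0$, $|g|^{-\eta}\in L^1$ and $A^{s_0}B\in L^{1+\eta}$.
* **(M$_q$)** $A_k,B_k\in L^{q/k}$ for $1\le k\le n$.

We say the remainders are *regular* if these hypotheses still hold with $\|\tilde a_\epsilon\|_e$ and $\|\tilde b_\epsilon\|_e$ in the definitions of $A_n$ and $B_n$. This is automatic for polynomial perturbations, for which $n$ may be taken arbitrarily large.

**Theorem A.** *Assume (H) and (M$_q$) for a real number $0<q\le n$. For small $\epsilon$, equation (1) has a unique solution $s(\epsilon)>0$.*

*(i) There are numbers $s_k$ such that*
$$s(\epsilon)=s_0+\sum_{1\le k\le q}s_k\epsilon^k+o(\epsilon^q).$$

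*(ii) Suppose the remainders are regular, and put $M(\epsilon)=\int|g_\epsilon/g|^{s_0}(\psi_\epsilon/\psi)\,d\mu$. There is a polynomial $\Theta(\epsilon)=O(\epsilon^2)$ such that*
$$s(\epsilon)=s_0+\frac{M(\epsilon)-1}{\chi}+\Theta(\epsilon)+O\big(\epsilon^{q+\min(1,q)}\log(1/\epsilon)\big).$$
*In particular, for each integer $m<q+\min(1,q)$, the function $s$ has an expansion of order $m$ if and only if $M$ does.*

Part (i) contains Tanaka's expansion. Indeed, by the facts recalled in Section 3, $|g|^{-y}\in L^1$ whenever $y<s_0-\underline p$. Under (T) we have $A\le C|g|^{t-1}$, $A_k\le C|g|^{-k\kappa}$ and $B\le C$. Hence $s_0>\underline p/t$ implies (H), and $s_0>\underline p+q\kappa$ implies (M$_q$). Now take $q=n$.

Part (ii) reaches one order further. For regular remainders and $n\ge2$, it decides whether order $n$ holds as soon as (H) and (M$_q$) hold for some $q>n-1$.

**Theorem B.** *Let $\psi_\epsilon=\psi$ and $g_\epsilon=g(1+\epsilon u)$, where $u\ge0$ and $\log(1+u)$ is weakly Hölder. Assume that $|g|^{-\eta}\in L^1$ for some $\eta>0$, and that $\gamma:=\sup\{y:u\in L^y\}>s_0$. Put $d=1$ if $s_0$ is an integer, and $d=0$ otherwise.*

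*(i) For every integer $m\ge1$,*
$$s(\epsilon)\text{ has an expansion of order }m\iff u\in L^{m-d}.$$

*(ii) If $\gamma<\infty$, put $N=\lceil\gamma\rceil$ and*
$$K_s(x)=N\int_0^1(1-y)^{N-1}(1+yx)^{s-N}dy,\qquad J(\epsilon)=\int u^NK_{s_0}(\epsilon u)\,d\mu .$$
*There are a function $\zeta$ analytic at $0$ and a number $\alpha\in(0,1)$ such that*
$$s(\epsilon)=\zeta(\epsilon)+c\,\epsilon^{N+d}J(\epsilon)\,(1+O(\epsilon^\alpha)). \tag{2}$$
*The constant $c$ is nonzero. It equals $\chi^{-1}\binom{s_0}N$ if $d=0$, and $\chi^{-2}s_0\big(\int u\,d\mu\big)\,\partial_s\binom sN\big|_{s=s_0}$ if $d=1$.*

The gain over $p(n)$ can be large. On the full shift over $\{2,3,\dots\}$ take $g=j^{-2}$ on $[j]$, $\psi=1$ and $s_0=0.501$. Let $u=j^{0.02}$ when $j$ is a power of $2$, and $u=0$ otherwise. Then $p(1)\ge0.51$, so Tanaka's theorem does not give order $1$. But $\gamma=50.1$, so order $50$ holds and order $51$ fails.

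Section 6 also shows that none of the exponents in the conditions $A_k\in L^{n/k}$ can be lowered.

For general $X$ we use the Gurevich pressure [S1]. For weakly Hölder $\log W$ and any finite nonempty $F\subset E$, it is given by
$$P_G(\log W)=\limsup_m\frac1m\log Z_m^F(W),\qquad Z^F_m(W)=\sum_{\substack{v=v_0\dots v_m\\ v_0,v_m\in F}}\sup_{[v]}\prod_{j<m}W\circ\sigma^j .$$
It equals $P$ when $X$ is finitely irreducible.

Let $\mathcal R_F$ be the set of admissible words $v_0\dots v_\tau$, $\tau\ge1$, in which exactly the first and last letters lie in $F$. Let $p_\infty$ be the infimum of those $p\ge0$ for which, for some such $F$,
$$\sum_{v\in\mathcal R_F}\exp(-p_0\tau)\sup_{[v]}\prod_{j<\tau}(|g|^p\psi)\circ\sigma^j<\infty. \tag{3}$$

**Theorem C.** *Let $X$ be any irreducible countable Markov shift, and use $P_G$ in place of $P$. Assume (T), and assume that $\log|g_\epsilon|$ and $\log\psi_\epsilon$ are weakly Hölder for each $\epsilon$, with no uniformity required. Suppose $0<q\le n$ and*
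$$s_0>\max(p_\infty/t,\ p_\infty+q\kappa).$$
*Then (1) has a unique positive solution for small $\epsilon$, and the conclusion of Theorem A(i) holds.*

If $\sum_e\sup_{[e]}|g|^p\psi<\infty$, choose $F$ so that the sum over $e\notin F$ is less than $\exp(p_0)$. Then (3) is bounded by a geometric series. Thus $p_\infty\le\underline p$ in Tanaka's setting, and his threshold is valid on every irreducible shift if $\underline p$ is read as the exponent of summability.

**Sources of ideas.** Theorem A(ii) is modelled on Gouëzel's comparison of a perturbed eigenvalue with a characteristic function [G]. For the relation between tails and singularities of eigenvalues or pressure, see also [AD, S3]. Lemma 1 uses the Collatz–Wielandt argument. The inducing method follows [S2], and the Mellin calculation in Section 6 is of the kind surveyed in [FGD].

## 3. The pressure near the unperturbed weight

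Dividing $\psi$ and $\psi_\epsilon$ by $\exp(p_0)$, we assume in all proofs that $p_0=0$. Until Section 7, $X$ is finitely irreducible. Put $W_0=|g|^{s_0}\psi$ and $w_e=|W_0|_e$. Constants $C$ do not depend on $e$, $\epsilon$ or $s$.

Suppose the hypotheses hold for the metric $d_{\theta_0}$. We keep $A_k,B_k$ as defined with $\theta_0$, but all other norms now refer to
$$\theta=\theta_0^{\alpha_0},\qquad\alpha_0=\min(1,s_0/2).$$
This change only decreases the norms.

Let $\mathcal B$ and $\mathcal W$ be the complex Banach spaces of functions with norms $\sup_e\|f\|_e$ and $\|W\|=\sum_e\|W\|_e$, respectively. Write $|W|_\Sigma=\sum_e|W|_e$. The operator
$$\mathcal L_Wf(x)=\sum_{e:\,ex\in X}W(ex)f(ex)$$
has norm at most $\|W\|$ on $\mathcal B$.

We use the following standard facts ([MU, Chapter 2], [T1, Appendix A]).

* A weakly Hölder potential $\log W$ has finite pressure if and only if $|W|_\Sigma<\infty$.
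* The number $1$ is an isolated, algebraically simple eigenvalue of $\mathcal L_{W_0}$ on $\mathcal B$. Its eigenfunction $h$ satisfies $\inf h>0$, and its dual eigenvector is a probability measure $\nu$.
* With $\nu(h)=1$, we have $\mu=h\nu$ and $\mu[e]\asymp w_e$.

**Lemma 1.** *There are a ball $\mathcal O\subset\mathcal W$ about $W_0$ and a holomorphic function $\Lambda$ on $\mathcal O$, real on real weights and with bounded second derivative, such that*
$$\Lambda(W_0)=1,\qquad D\Lambda(W_0)R=I(R):=\int\frac R{W_0}\,d\mu .$$
*For every real $T\in\mathcal O$ and every function $W\ge0$,*
$$|\exp P(\log W)-\Lambda(T)|\le C|W-T|_\Sigma. \tag{4}$$

*Proof.* Analytic perturbation theory [K, Chapter VII] gives an eigenvalue $\Lambda(T)$ and an eigenfunction $h_T$ of $\mathcal L_T$, holomorphic in $T$ and real for real $T$. Shrinking $\mathcal O$, we have $C^{-1}\le h_T\le C$ for real $T$. The derivative at $W_0$ is $\nu(\mathcal L_Rh)=\nu(hR/W_0)=I(R)$.

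Suppose $\Delta=|W-T|_\Sigma$ is finite. Pointwise,
$$(\Lambda(T)-C\Delta)h_T\le\mathcal L_Wh_T\le(\Lambda(T)+C\Delta)h_T. \tag{5}$$
The operator $\mathcal L_W$ is positive and $\mathcal L_W^m1\le Z_m(W)$. Iterating the left inequality, when its coefficient is positive, gives $\exp P(\log W)\ge\Lambda(T)-C\Delta$.

For the upper bound, fix $\lambda>0$, put $c_e=\|T\|_e+w_e$, and define
$$W^+=T+|W-T|_e+\lambda c_e\quad\text{on }[e].$$
On $[e]$ we have $W^+\ge W+\lambda c_e$, and $W^+$ has Lipschitz constant at most $c_e$. Hence $\log W^+$ is weakly Hölder. Bounded distortion gives
$$Z_m(W)\le Z_m(W^+)\le C_\lambda|W^+|_\Sigma\,\|\mathcal L_{W^+}^{m-1}1\|_\infty.$$
Applying (5) to $W^+$ yields $\exp P(\log W)\le\Lambda(T)+C(\Delta+\lambda\sum_ec_e)$. Let $\lambda\to0$. ∎

## 4. Expanding the weight

Assume (H) and (M$_q$). Put $N=\lceil q\rceil$, $\ell=\log(1/\epsilon)$, $A_0=B_0=1$, and
$$U=1+\sum_{k=1}^n(A_k+B_k)^{1/k},\qquad Y(e)=\big|\log|g|\big|_e+\log A(e).$$
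We often omit the argument $e$. We have $U\in L^q$ and $A_k,B_k\le U^k$.

By (H), $Y$ has an exponential moment. Since $N-1<q$, Hölder's inequality gives $\rho\in(0,s_0/2)$ with
$$\sum_ew_e\exp(2\rho Y)\,(A^{s_0}B+U^{N-1})<\infty. \tag{6}$$
In this section $s$ is complex, $|s-s_0|<\rho$, and $0^s=0$. Since $\log|g|$ and $\log\psi$ are weakly Hölder,
$$\big\||g|^s\psi\big\|_e\le Cw_e\exp\big(|s-s_0|\,\big|\log|g|\big|_e\big). \tag{7}$$

We treat both parts of Theorem A together. Let $\langle\cdot\rangle_e$ mean $|\cdot|_e$ in general. For regular remainders let it mean $\|\cdot\|_e$, and use the enlarged $A_n,B_n$.

Put $V(\epsilon,s)=|g_\epsilon/g|^s\psi_\epsilon/\psi$. Let $V_k(s)$ be the coefficient of $z^k$ in
$$\Big(1+\sum_{j=1}^na_jz^j\Big)^s\Big(1+\sum_{j=1}^nb_jz^j\Big).$$
For $|z|\le1/(4U)$, both sums have $\|\cdot\|_e$-norm at most $1/3$. Cauchy's estimates in this Banach algebra give
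$$\|V_k(s)\|_e\le C(4U)^k\qquad(k\ge0). \tag{8}$$
The map $(x,y)\mapsto(1+x)^s(1+y)$ is uniformly Lipschitz on the ball of radius $1/2$ in either algebra. So, if $\epsilon U\le1/8$,
$$\Big\langle V(\epsilon,s)-\sum_{k\le n}V_k(s)\epsilon^k\Big\rangle_e\le C(\epsilon U)^{n+1}+C\epsilon^n\big(\langle\tilde a_\epsilon\rangle_e+\langle\tilde b_\epsilon\rangle_e\big). \tag{9}$$

We also need a bound that allows $g_\epsilon$ to vanish. The functions $y\mapsto|y|^s$ are uniformly $\alpha_0$-Hölder on $[-1,1]$. Thus, if a real function $f$ has $\theta_0$-norm at most $H$ on $[e]$, then $\||f|^s\|_e\le CH^{\operatorname{Re}s}$. The analogous statement for supremum norms is trivial. Taking $H=\sum_{j=0}^n\epsilon^jA_j\in[1,A]$, we get for every $e$
$$\langle V(\epsilon,s)\rangle_e\le CA^{|s-s_0|}\sum_{j,k=0}^n\epsilon^{js_0+k}A_j^{s_0}B_k. \tag{10}$$

Define
$$W(\epsilon,s)=|g_\epsilon|^s\psi_\epsilon,\qquad T(\epsilon,s)=|g|^s\psi\sum_{k<N}V_k(s)\epsilon^k,\qquad R=W-T .$$
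A family that is bounded in $\mathcal W$ and pointwise holomorphic is holomorphic in $\mathcal W$: apply Cauchy's formula to values and difference quotients. Hence, by (6)–(8), $T$ is holomorphic near $(0,s_0)$.

Put $W_*=W_0V_q(s_0)$ if $q$ is an integer, and $W_*=0$ otherwise. Since $U\in L^q$, we have $W_*\in\mathcal W$.

**Lemma 2.** *Uniformly for $|s-s_0|\le1/\ell$,*
$$\sum_e\langle R(\epsilon,s)\rangle_e=O(\epsilon^q),\qquad|R(\epsilon,s)-\epsilon^qW_*|_\Sigma=o(\epsilon^q).$$

*Proof.* Put $c_0=(q+1)/\rho$. Call $e$ *heavy* if $Y(e)>c_0\ell$, and *light* otherwise. By (6)–(8) and (10),
$$\sum_{e\text{ heavy}}\langle R\rangle_e\le C\sum_{e\text{ heavy}}w_e\exp(\rho Y)(A^{s_0}B+U^{N-1})\le C\epsilon^{q+1}. \tag{11}$$

For light letters, $\exp(|s-s_0|Y)\le\exp(c_0)$. We claim that for these letters
$$\langle R\rangle_e\le C\epsilon^qw_e(U^q+A^{s_0}B). \tag{12}$$

If $\epsilon U\le1/8$, then (7)–(9) and $q\le N\le n$ give $\langle R\rangle_e\le Cw_e(\epsilon U)^N\le Cw_e(\epsilon U)^q$.

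If $\epsilon U>1/8$, we estimate $T$ and $W$ separately. By (7) and (8), $\|T\|_e\le Cw_e(\epsilon U)^q$. A summand in (10) with $js_0+k\le q$ is at most $(\epsilon U)^{js_0+k}\le C(\epsilon U)^q$. Every other summand is at most $\epsilon^qA^{s_0}B$. This proves (12), and the first assertion follows.

Each fixed letter is eventually light and satisfies $\epsilon U\le1/8$. By (9), $|\epsilon^{-q}R-W_*|_e\to0$ uniformly for $|s-s_0|\le 1/\ell$. Dominated convergence, using (12), handles the sum over light letters. The heavy letters are handled by (11) and $\sum_{e\text{ heavy}}|W_*|_e\to0$. ∎

## 5. Proof of Theorem A

**Part (i).** The function $f_*(\epsilon,s)=\Lambda(T(\epsilon,s)+\epsilon^qW_*)$ is analytic near $(0,s_0)$, because $W_*=0$ unless $q$ is an integer. At that point its value is $1$, and its $s$-derivative is $I(W_0\log|g|)=-\chi<0$.

The implicit function theorem gives a real analytic $\zeta_*$ with $\zeta_*(0)=s_0$ and $f_*(\epsilon,\zeta_*(\epsilon))=1$. By Lemmas 1 and 2, uniformly for real $s$ with $|s-s_0|\le1/\ell$,
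$$\exp P(\log W(\epsilon,s))-1=-(\chi+o(1))(s-\zeta_*(\epsilon))+o(\epsilon^q). \tag{13}$$

The pressure is therefore finite on this interval and has opposite signs at $s_0\pm1/(2\ell)$. It is convex in $s$ by Hölder's inequality, so it has a zero $s(\epsilon)$ between these points. The zero is unique, since
$$P(\log W(\epsilon,s'))\le P(\log W(\epsilon,s))+(s'-s)\log r\qquad(s'>s>0). \tag{14}$$
Now (13) gives $s(\epsilon)=\zeta_*(\epsilon)+o(\epsilon^q)$, which proves (i).

**Part (ii).** Put $\delta=\epsilon^{\min(1,q)}$, so that $s(\epsilon)-s_0=O(\delta)$. Let $\zeta$ be the analytic solution of $\Lambda(T(\epsilon,\zeta(\epsilon)))=1$ with $\zeta(0)=s_0$.

Evaluate $T$ and $R$ at $(\epsilon,s(\epsilon))$. By Lemma 2, both $T$ and $T+R$ lie within $O(\delta)$ of $W_0$ in $\mathcal W$. By (4), $\Lambda(T+R)=1$. Hence
$$1=\Lambda(T)+I(R)+O(\delta\|R\|),\qquad \Lambda(T)-1=-(\chi+O(\delta))(s(\epsilon)-\zeta(\epsilon)).$$
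It follows that
$$s(\epsilon)-\zeta(\epsilon)=\chi^{-1}I\big(R(\epsilon,s(\epsilon))\big)+O\big(\delta\|R(\epsilon,s(\epsilon))\|\big). \tag{15}$$

The $\mathcal W$-valued function $R(\epsilon,\cdot)$ is holomorphic and $O(\epsilon^q)$ on the disc of radius $1/\ell$ about $s_0$. The Schwarz lemma gives
$$\|R(\epsilon,s(\epsilon))-R(\epsilon,s_0)\|\le C\delta\ell\epsilon^q.$$
Also,
$$I(R(\epsilon,s_0))=M(\epsilon)-1-\sum_{1\le k<N}\epsilon^k\int V_k(s_0)\,d\mu.$$
Substituting into (15) proves the formula in (ii), with $\Theta$ replaced by the analytic function
$$\zeta(\epsilon)-s_0-\chi^{-1}\sum_{1\le k<N}\epsilon^k\int V_k(s_0)\,d\mu .$$
If $N=1$, this function vanishes. If $N\ge2$, it is $O(\epsilon^2)$, because $\zeta'(0)=\chi^{-1}\int V_1(s_0)\,d\mu$. Discarding its Taylor terms of degree at least $q+1$ gives $\Theta$. ∎

## 6. Proof of Theorem B, and explicit singular terms

If $\log f$ is weakly Hölder, then $\|f\|_e\le C\inf_{[e]}f$. Thus $A\asymp1+u$, so (H) holds and (M$_q$) holds for all $q<\gamma$. When $\gamma=\infty$, Theorem A gives expansions of all orders.

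Assume $\gamma<\infty$. Take $n=N=\lceil\gamma\rceil$ and fix $q$ with $\max(s_0,N-1)<q<\gamma$.

**Part (ii).** Taylor's formula reads
$$(1+x)^s-\sum_{k<N}\binom skx^k=\binom sNx^NK_s(x).$$
Since $-1<q-N<0$, for real $s\le q$ and $x>0$ we have
$$0<K_s(x)\le\min(1,Cx^{q-N}). \tag{16}$$
Thus $J(\epsilon)=O(\epsilon^{q-N})$. As $\epsilon\downarrow0$, $J(\epsilon)$ increases to $J(0)=\int u^Nd\mu\in(0,\infty]$.

Let $s=s(\epsilon)$. Then
$$R=\binom sN\epsilon^N|g|^s\psi\,u^NK_s(\epsilon u),\qquad I(R)=\binom sN\epsilon^NJ^*,$$
where $J^*=\int|g|^{s-s_0}u^NK_s(\epsilon u)\,d\mu$.

To compare $J^*$ with $J(\epsilon)$, use Hölder's inequality to choose $\rho'>0$ with $\int\exp(2\rho'Y)u^qd\mu<\infty$. On $\{Y\le2\ell/\rho'\}$ the two integrands differ by a factor $1+O(\delta\ell)$, because $1\le1+y\epsilon u\le A$. On the complement, (16) bounds both integrals by $C\epsilon^{q-N+2}\le C\epsilon$. Since $J$ is bounded away from zero,
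$$J^*=J(\epsilon)(1+O(\delta\ell)).$$

Next we bound $\|R\|$. For $0\le b\le1$, the derivative of $\log(1+bu)$ with respect to $\log(1+u)$ lies in $[0,1]$. So the functions $\log(1+y\epsilon u)$ are uniformly weakly Hölder, and hence so are the functions $\log K_s(\epsilon u)$. Using $\mu[e]\asymp w_e$ and $K_s\le1$, we obtain
$$\|R\|\le C\Big|\binom sN\Big|\epsilon^N\int|g|^{s-s_0}(1+u)^NK_s(\epsilon u)\,d\mu\le C\Big|\binom sN\Big|\epsilon^N(1+J^*)\le C|I(R)|.$$
Now (15) gives
$$s(\epsilon)-\zeta(\epsilon)=\chi^{-1}\binom{s(\epsilon)}N\epsilon^NJ(\epsilon)(1+O(\delta\ell)).$$

If $d=0$, then $\binom{s_0}N\ne0$, and (2) follows.

If $d=1$, then $1\le s_0\le N-1$, so $\binom sN$ has a simple zero at $s_0$. Moreover $q>1$, and (15) gives
$$s(\epsilon)-s_0=\chi^{-1}s_0\Big(\int u\,d\mu\Big)\epsilon+O(\epsilon^{\min(2,q)}).$$
Again (2) follows.

**Part (i).** By (2), $s-\zeta=O(\epsilon^{q+d})=o(\epsilon^{N+d-1})$. So all orders $m\le N+d-1$ hold, and for these $m$ we also have $u\in L^{m-d}$.

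Order $N+d$ holds exactly when $J(\epsilon)$ has a finite limit, that is, when $u\in L^N$.

Since $u\notin L^{N+1}$, it remains to exclude order $N+d+1$. If that order held, then $u\in L^N$, and (2) would give $J(0)-J(\epsilon)=O(\epsilon^\alpha)$. But $K_{s_0}$ is strictly decreasing with $K_{s_0}(0)=1$, so
$$J(0)-J(\epsilon)\ge(1-K_{s_0}(1))\int_{u>1/\epsilon}u^Nd\mu.$$
Summing over dyadic ranges of $u$ would give $u\in L^{N+\alpha/2}$, contradicting $\gamma\le N$. ∎

### Tanaka's example

In [T1, §2.4], the Hausdorff dimension $s(\epsilon)$ of a self-similar set solves
$$\sum_{j\ge1}(5^{-j}+\epsilon a^{-j})^s=1,\qquad 1<a<5.$$
Put $\beta=5/a$. Then $u=\beta^j$ on $[j]$, and
$$\mu[j]=2^{-j},\qquad s_0=\frac{\log2}{\log5},\qquad\chi=2\log5,\qquad\gamma=\frac{\log2}{\log\beta}.$$
Tanaka shows that the remainder has size $\epsilon^\gamma$, or $\epsilon^\gamma\log(1/\epsilon)$ for integer $\gamma$, up to bounded factors. We determine these factors.

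**Corollary.** *If $\gamma$ is not an integer, then for some $\alpha>0$,*
$$s(\epsilon)=\zeta(\epsilon)+\epsilon^\gamma\,\Phi(\log_\beta\epsilon)+O(\epsilon^{\gamma+\alpha}).$$
*Here $\Phi$ is continuous, $1$-periodic, nowhere zero and nonconstant, with Fourier coefficients*
$$\widehat\Phi(k)=\frac{\Gamma(-z_k)\Gamma(z_k-s_0)}{\chi\,\Gamma(-s_0)\log\beta},\qquad z_k=\gamma+\frac{2\pi ik}{\log\beta}.$$
*If $\gamma=N$ is an integer, then*
$$s(\epsilon)=\zeta(\epsilon)+\chi^{-1}\binom{s_0}N\epsilon^N\log_\beta(1/\epsilon)+O(\epsilon^N).$$

*Proof.* Put $Q(x)=\binom{s_0}Nx^NK_{s_0}(x)$. This function has constant sign, and $|Q(x)|\le C\min(x^N,x^q)$. The main singular term in (2) is $\chi^{-1}\sum_{j\ge1}\beta^{-\gamma j}Q(\epsilon\beta^j)$.

If $\gamma<N$, adding the terms with $j\le0$ changes this by $O(\epsilon^N)$. This gives the first formula with
$$\Phi(y)=\chi^{-1}\sum_{j\in\mathbb Z}\beta^{-\gamma(y+j)}Q(\beta^{y+j}).$$
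Unfolding the sum gives $\widehat\Phi(k)=(\chi\log\beta)^{-1}\int_0^\infty Q(x)x^{-z_k-1}dx$. Since $Q^{(N)}(x)=N!\binom{s_0}N(1+x)^{s_0-N}$, integrating by parts $N$ times and using Euler's beta integral gives
$$\int_0^\infty Q(x)x^{-z-1}dx=\frac{\Gamma(-z)\Gamma(z-s_0)}{\Gamma(-s_0)}\qquad(q<\operatorname{Re}z<N).$$
No Fourier coefficient vanishes, so $\Phi$ is nonconstant.

If $\gamma=N$, then $J(\epsilon)=\sum_{j\ge1}K_{s_0}(\epsilon\beta^j)=\log_\beta(1/\epsilon)+O(1)$. This follows from (16) and $K_{s_0}(x)=1+O(x)$. ∎

**Sharpness of the exponents.** Fix $k\le n$ and replace $\epsilon$ by $\epsilon^k$ in this example. Choose $\gamma$ irrational and slightly smaller than $n/k$. Then (H) holds, $A_k\in L^y$ for all $y<\gamma$, and all other coefficients vanish. The term of size $\epsilon^{k\gamma}$ prevents an expansion of order $n$. So the exponent in $A_k\in L^{n/k}$ cannot be lowered.

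## 7. Proof of Theorem C

Recall that $p_0=0$. Choose $p$ and $F$ such that (3) holds and
$$\max\big(s_0(1-t),\,q\kappa\big)<s_0-p. \tag{17}$$

**Step 1: the induced shift.** Let $\bar X$ be the set of points that start in $F$ and visit $F$ infinitely often, coded by first-return words. It is the edge shift of a strongly connected graph with finite vertex set $F$ and edge set $\mathcal R_F$. Hence it is finitely irreducible.

For $f$ equal to $g$, $\psi$, $g_\epsilon$, $\psi_\epsilon$ or a weight $W$, write $\bar f=\prod_{j<\tau}f\circ\sigma^j$.

Two points of $[v]$ sharing $i\ge1$ induced letters share at least $\tau+i$ original letters. So, in the induced metric,
$$\operatorname{Lip}(f\circ\sigma^j|_{[v]})\le\theta^{\tau-j}\operatorname{Lip}(f|_{[v_j]})\qquad(j<\tau).$$
Therefore $\log|\bar g|$ and $\log\bar\psi$ are weakly Hölder, and $\|f\circ\sigma^j\|_v\le\|f\|_{v_j}$ for any $f$.

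**Step 2: comparison of pressures.** Let $\log W$ be weakly Hölder, and put $\pi_W(y)=P(\log\bar W+y\tau)$. Cutting words at their visits to $F$ gives
$$\sum_{m\ge1}\exp(my)Z_m^F(W)=\sum_{k\ge1}Z_k\big(\exp(y\tau)\bar W\big). \tag{18}$$
The suprema on the two sides agree because $\bar X$ is dense in each cylinder involved.

Suppose $\pi_W(0)=0$. Since $\tau\ge1$, we have $\pi_W(y)\le y$ for $y<0$ and $\pi_W(y)\ge y$ for $y>0$. Thus (18) converges for $y<0$ and diverges for $y>0$. This shows that
$$P(\log\bar W)=0\ \Longrightarrow\ P_G(\log W)=0. \tag{19}$$

For $W_0$ we need the converse. Since $P_G(\log W_0)=0$, identity (18) gives $\pi_{W_0}(y)\le0$ for $y<0$ and $\pi_{W_0}(y)\ge0$ for $y>0$. For $y\le(s_0-p)\log(1/r)$ we have $\exp(y\tau)\bar W_0\le|\bar g|^p\bar\psi$. By (3), the convex function $\pi_{W_0}$ is finite near $0$, hence continuous there. So $P(\log\bar W_0)=0$.

Let $\bar\mu$ be the Gibbs measure of $\log\bar W_0$. Condition (3) says that
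$$|\bar g|^{-(s_0-p)}\in L^1(\bar\mu). \tag{20}$$

**Step 3: moments of the induced perturbation.** Fix a small $\eta>0$. With $C\ge1$ as in (T), choose $z\in(0,1)$ such that $1+(n+1)Cz\le r^{-\eta}$.

For $x\in[v]$ put $G_j=|g(\sigma^jx)|$ and $G=|\bar g(x)|\le r^\tau$. By (T), $\|a_k\|_{v_j}\le C\min(G^{-k\kappa},G_j^{t-1})$. Hence
$$\prod_{j<\tau}\Big(1+\sum_k\|a_k\|_{v_j}(zG^\kappa)^k\Big)\le G^{-\eta} \tag{21}$$
and
$$\prod_{j<\tau}\Big(1+\sum_k\|a_k\|_{v_j}z^k+zG_j^{t-1}\Big)\le G^{t-1-\eta}. \tag{22}$$

Multiply out
$$\bar g_\epsilon/\bar g=\prod_{j<\tau}\Big(1+\sum_ka_k\epsilon^k+\tilde a_\epsilon\epsilon^n\Big)\circ\sigma^j.$$
For $k\le n$, let $\bar a_k\epsilon^k$ be the sum of the terms of degree $k$ that contain no factor $\tilde a_\epsilon$. By (21) and (22),
$$\|\bar a_k\|_v\le z^{-k}G^{-\eta}\min(G^{-k\kappa},G^{t-1}).$$

Every remaining term has degree greater than $n$ or contains a factor $\tilde a_\epsilon$. For small $\epsilon$, its modulus at $x$ is at most the corresponding term of (22) multiplied by
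$$\max\big((\epsilon/z)^{n+1},\ \omega(\epsilon)\epsilon^n/z\big).$$
The remaining terms therefore sum to $o(\epsilon^n)G^{t-1-\eta}$, uniformly in $x$ and $v$.

The same argument applies to $\bar\psi_\epsilon/\bar\psi$, with $1$ and $0$ in place of $t$ and $\kappa$. Since $1-t\le n\kappa$, the induced perturbation satisfies the standing assumptions, with
$$\bar A_k\le C_\eta|\bar g|^{-\eta-\min(k\kappa,\,1-t)},\qquad\bar B_k\le C_\eta|\bar g|^{-\eta}.$$
For small $\eta$, (17) and (20) now give (H) and (M$_q$) on $\bar X$.

Theorem A(i) provides a solution of the induced Bowen equation with the required expansion. By (19), it solves (1). It is unique because (14) also holds for $P_G$. ∎

**Remark.** In Theorem C, $p_\infty$ cannot be replaced by the threshold for finiteness of $P_G$.

Take the edge shift of a graph with $2^j$ loops of length $j$ for each $j\ge1$, disjoint except for one base vertex. On the first edge of a loop of length $j$ put $g=\frac45\,4^{-j}$ and $a_1=2^j$. On the other edges put $g=\frac45$ and $a_1=0$. Let $g_\epsilon=g(1+\epsilon a_1)$, $\psi_\epsilon=1$ and $p_0=0$.

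The entropy is $\log4$, so the finiteness threshold is $0$. Also $t_1=\frac12$, so the resulting value of $p(1)$ would be $\frac12<s_0=\log4/\log5$. However, (1) reads
$$\sum_j2^j5^{-js}(1+\epsilon2^j)^s=1.$$
On the full shift of loops, this is the situation of Theorem B with $\mu(u=2^j)=2^{-j}$ and $\gamma=1>s_0$. Since $u\notin L^1$, there is no expansion of order $1$.
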